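\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\QPerf}{\mathrm{QPerf}}
\newcommand{\QFilt}{\mathrm{QFilt}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
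\newtheorem{propn}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm-main}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title{A short construction of the global derived period map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Di Natale and Holstein that a polarized smooth projective family over a derived stack has a period map to the derived period domain modulo monodromy. We put the Hodge filtration on the Betti cohomology algebra of the family, where the orthogonality relation follows formally from multiplicativity. The proof needs no coherent duality, no simplicial presentations and no gluing of local period maps. The base need not be geometric or quasi-compact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

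We give a new proof of the main theorem of Di Natale and Holstein \cite{DH}, which extends the period map of Griffiths \cite{Griffiths} to families over a derived base.

Let $f: X \to S$ be a polarized smooth projective morphism of relative dimension $n$, and let $V$ be the cohomology of a fibre, with its intersection form $Q$. The \emph{derived period domain} $U$ of \cite{DH} parametrizes filtrations of the complex $V$ which satisfy the Hodge--Riemann relations. A discrete group $\Ga$ containing the monodromy acts on it. The definitions are recalled in Section \ref{sect-domain}.

\begin{mainthm}
Let $f: X \to S$ be a polarized smooth projective morphism, where $S$ is a connected derived stack locally almost of finite presentation. There is a morphism of derived analytic stacks $\cP: S^{an} \to U/\Ga$, canonical up to homotopy, which classifies the monodromy and the Hodge filtration of $f$. It commutes with base change and enhances the classical period map.
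\end{mainthm}

The theorem of \cite{DH} is the case of an Artin stack of finite presentation.

The idea is as follows. The complex $K = f_*\C$ is a commutative algebra with a topological trace, and its form is the trace of the product. We identify the algebra $K \otimes \OO_{S^{an}}$ with relative de Rham cohomology. It then has a multiplicative filtration with $F^{n+1}=0$, so the form vanishes on $F^i \otimes F^{n+1-i}$, with all coherences. The identification is a map of perfect complexes, so its invertibility can be tested at points, where it is the holomorphic Poincar\'e lemma. Finally, $K$ is isometric to the sum of its cohomology sheaves, which reduces the structure group to $\Ga$.

The proof in \cite{DH} builds the form on the algebraic side, from Grothendieck duality and the Hochschild--Kostant--Rosenberg theorem, and then compares it with the topological one. Orthogonality is arranged in strict models. Maps to $U$ are produced from hypergroupoid presentations, first locally, then over schemes, then over stacks; this requires good hypercovers, a strictification theorem and a check that the cover does not matter. None of these steps occurs below. We take definitions from \cite{DH}, but none of its results.

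\begin{rk}
Holstein and Porta \cite{HP} describe maps into analytified geometric stacks and study perfect complexes on compact Stein spaces. They deduce that $U$ is an analytic moduli stack, and they point out, without carrying it out, that their description could simplify \cite{DH}. The modular description of $U$ that we use is thus theirs. We prove it directly, by looking at stalks (Lemma \ref{lemma-an}).

Several other ideas are borrowed. Our analytic de Rham algebra is a version of Grothendieck's \v Cech--Alexander complex \cite{Gro}, and we compute its graded pieces as Bhatt does in \cite[Corollary 2.7]{Bhatt}. The truncation argument in Lemma \ref{lemma-gaga} is due to Porta and appears in \cite{DH}. The splitting of $K$ is Deligne's theorem \cite{Del68, Del94}, which we prove by Van den Bergh's method \cite{VdB}; the idea of using it to remove higher monodromy is from \cite{DH}.
\end{rk}

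\subsection{Outline}
Section \ref{sect-background} lists the foundational results we assume and proves two lemmas on analytification. Section \ref{sect-domain} describes maps to $U/\Ga$ and splits $K$ isometrically. In Section \ref{sect-map} we compare Betti and de Rham cohomology over a derived base and prove the theorem.

\subsection{Notation and conventions}
The ground field is $\C$. Categories are $\infty$-categories, functors such as $f_*$ and $\otimes$ are derived, algebras are commutative, and gradings are cohomological. The underived truncation is written $\pi^0$.

A \emph{tensor category} is a small, stable, idempotent complete, $\C$-linear symmetric monoidal category in which all objects are dualizable. Limits and filtered colimits of tensor categories are computed on underlying categories. As we are in characteristic zero, $\Sym^p M$ is a direct summand of $M^{\otimes p}$.

A \emph{filtered object} is a sequence $\dots \to F^1 \to F^0$ with $F^p = 0$ for large $p$. The tensor product is $(F \otimes G)^p = \colim_{i+j \geq p} F^i \otimes G^j$, a finite colimit by cofinality. A \emph{filtered algebra} is an algebra for this product.

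\section{Derived geometry}\label{sect-background}

\subsection{Derived algebraic geometry}\label{sect-dag}
Our derived stacks are locally almost of finite presentation. We regard them as \'etale hypersheaves on derived affine schemes almost of finite presentation. Such an affine scheme $T$ with a map to $S$ is a \emph{test scheme}. We have $S = \colim T$ and $\Perf(S) = \lim \Perf(T)$, both indexed by all test schemes.

Throughout, $S$ is connected, $s \in S(\C)$ is a base point, and $f: X \to S$ is \emph{polarized smooth projective} of relative dimension $n$. This means that each $X_T = X \times_S T$ is a derived scheme, smooth and proper of relative dimension $n$ over $T$, and that $\pi^0 X$ carries a line bundle which is ample on the fibres. We also write $f$ for the base changes of $f$ and their analytifications.

We use that the direct image of a vector bundle under $X_T \to T$ is perfect and commutes with base change \cite[Proposition 1.4, Lemma 2.2]{Toen}, and that $A \mapsto \Perf(A)$ preserves filtered colimits \cite[Lemma 2.10]{TV}.

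\subsection{Derived analytic geometry}
A derived Stein space $W$ has an underlying topological space and a sheaf $\OO_W$ of connective algebras with local stalks. \emph{Derived analytic stacks} are hypersheaves on derived Stein spaces. We need two facts about analytification, from \cite[\S 12]{Lurie} and \cite{Porta}; the second is the affine case of its defining property.

\begin{itemize}
\item[(A1)] A derived scheme $Y$ locally almost of finite presentation has a functorial analytification $Y^{an}$ with underlying space $Y(\C)$. The natural map of ringed spaces $h: Y^{an} \to Y$ is flat, and on truncations it is the classical one.
\item[(A2)] If $Y = \Spec A$, then $Y^{an}$ is derived Stein and $\Map(W, Y^{an}) \simeq \Map(A, \OO(W))$.
\end{itemize}

We write $E^{an} = h^*E$ for a module $E$. Analytification extends to stacks by left Kan extension, so that $S^{an} = \colim T^{an}$. An $\OO_W$-module is \emph{perfect} if it lies locally in the thick subcategory generated by $\OO_W$. As in the algebraic case, perfect modules satisfy hyperdescent, and we put $\Perf(S^{an}) = \lim \Perf(T^{an})$.

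We call a family of sheaves $M_T$ on the spaces $T(\C)$, or on the spaces $X_T(\C)$, \emph{natural} if $(T,W) \mapsto M_T(W)$ is a functor of the test scheme $T$ and the open set $W$ together. Structure sheaves are natural. Naturality is preserved by functors applied to sections, by sheafification and limits, and by direct and inverse images along maps that are functorial in $T$. A natural family of perfect $\OO_{T^{an}}$-modules whose base change maps are equivalences is an object of $\Perf(S^{an})$. This takes care of coherence in $T$ below.

\begin{lemma}\label{lemma-an}
Let $\Phi$ be a functor from tensor categories to spaces which preserves limits and filtered colimits. Let $\Phi^{an}$ be the analytification of the stack $A \mapsto \Phi(\Perf(A))$. Then $\Phi^{an}(W) \simeq \Phi(\Perf(W))$, naturally in $\Phi$ and in the derived Stein space $W$.
\end{lemma}
\begin{proof}
By (A2), $\Phi^{an}$ is the hypersheafification of
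\[
W \mapsto \colim_{A \to \OO(W)} \Phi(\Perf(A)),
\]
where $A$ is almost of finite presentation. The functor $\Phi \circ \Perf$ on all connective algebras preserves filtered colimits. It is therefore left Kan extended from the compact algebras, and hence from the larger class of algebras almost of finite presentation. So the colimit is $\Phi(\Perf(\OO(W)))$.

This presheaf maps to the hypersheaf $W \mapsto \Phi(\Perf(W))$, and it suffices to show that the map is an equivalence on the stalk at each point $w$ of each $W$. That stalk is obtained by applying $\Phi$ to
\[
\Perf(\OO_{W,w}) \simeq \colim_{w \in W' \subset W} \Perf(\OO(W')) \longrightarrow \colim_{w \in W' \subset W} \Perf(W').
\]
Both sides are generated by the unit as thick subcategories, and on both sides the unit has endomorphism algebra $\OO_{W,w}$. Hence the functor is fully faithful. It is essentially surjective because its source is idempotent complete.
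\end{proof}

\begin{lemma}\label{lemma-gaga}
For a vector bundle $E$ on $X_T$, the map $(f_*E)^{an} \to f_*(E^{an})$ is an equivalence.
\end{lemma}
\begin{proof}
Let $C(M)$ be the cone of this map for a quasi-coherent module $M$. If $M$ is a coherent sheaf on $\pi^0 X_T$, then $C(M) = 0$ by (A1) and the classical comparison theorem for proper direct images \cite[XII.4.2]{SGA1}. Hence $C(E) \simeq C(\tau^{\leq -m}E)$ for all $m$. Both direct images have finite cohomological dimension, since $X_T$ is quasi-compact and separated and $X_T(\C)$ has finite covering dimension. So $C(E)$ lies in degrees $\leq d-m$ with $d$ independent of $m$, and it vanishes.
\end{proof}

\section{The derived period domain}\label{sect-domain}

\subsection{The definition}
Let $V = H^*(X_s, \C)$, a complex with zero differential. It has a lattice $V_\Z$, the intersection form $Q$ and the Lefschetz operator $L$.

A \emph{form} on an object $M$ of a tensor category $\cC$ is a map $\Sym^2 M \to \mathbf 1[-2n]$ inducing an equivalence $M \simeq M^\vee[-2n]$. (The shift is written $[2n]$ in \cite{DH}.) Let $\QPerf(\cC)$ be the space of objects with a form; its paths are \emph{isometries}. Let $\QFilt(\cC)$ be the space of filtered objects $F$ with $F^p = 0$ for $p>n$, together with a form on $F^0$ and a null-homotopy of its restriction to $(\Sym^2 F)^{n+1}$. Let $D(\cC)$ be the fibre of $\QFilt(\cC) \to \QPerf(\cC)$ over $(V,Q) \otimes \mathbf 1$.

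For $\cC = \Perf(A)$ these are the stacks $QPerf$, $QFilt_n$ and $D'_n(V,Q)$ of \cite[\S 3.3]{DH}. Indeed, if $F$ is a chain of cofibrations of cofibrant modules, then $(\Sym^2F)^{n+1}$ is the subcomplex of $\Sym^2F^0$ spanned by the images of the $F^i \otimes F^{n+1-i}$, which is the one used there.

Call a $\C$-point of $D$ a \emph{Hodge point} if the maps $H^*(F^p) \to V$ are injective and the resulting filtration of $V$ satisfies the remaining Hodge--Riemann relations. That is, $V^k = F^pV^k \oplus \overline{F^{k-p+1}V^k}$, and
\[
(-1)^{k(k-1)/2}\, i^{2p-k}\, Q(L^{n-k}\alpha, \bar\alpha) > 0
\]
for nonzero primitive $\alpha \in F^pV^k \cap \overline{F^{k-p}V^k}$.

\begin{defn}
The \emph{derived period domain} $U \subset D^{an}$ consists of the maps $W \to D^{an}$ which send every point of $W$ to a Hodge point.
\end{defn}

In \cite{DH} these conditions are imposed by passing to open substacks. This gives the same $U$, as a map factors through an open substack exactly when its points do.

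Let $\Ga$ be the group of graded automorphisms of $(V_\Z, Q)$ commuting with $L$. Any other group of automorphisms of $(V_\Z,Q)$ which contains the monodromy and preserves Hodge points would serve equally well. Then $\Ga$ acts on $D$ and on $U$. For a $\Ga$-torsor $\tau$ we write $(V_\tau, Q)$ for the associated graded local system with its form.

\subsection{Maps to the quotient}

\begin{propn}\label{propn-maps}
A map $S^{an} \to U/\Ga$ is the same as a $\Ga$-torsor $\tau$ on $S^{an}$, an object $F$ of $\QFilt(\Perf(S^{an}))$, and an isometry $V_\tau \otimes \OO \simeq F^0$, such that these data give a Hodge point at every $\C$-point of $S$.
\end{propn}
\begin{proof}
The functors $\QPerf$, $\QFilt$ and $D$ are finite limits of functors $\cC \mapsto \Fun(\Delta^k, \cC)^{\simeq}$, so Lemma \ref{lemma-an} applies to them. In particular $D^{an}$ is the fibre of $\QFilt^{an} \to \QPerf^{an}$ over $(V,Q)$. The action of $\Ga$ on this fibre comes from its action on $(V,Q)$, that is, from a map $B\Ga \to \QPerf^{an}$. Colimits of stacks commute with base change, so
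\[
D^{an}/\Ga \simeq B\Ga \times_{\QPerf^{an}} \QFilt^{an}.
\]
The substack $U/\Ga$ is cut out by the condition on points. Now evaluate on $T^{an}$ and take the limit over all test schemes.
\end{proof}

\subsection{Monodromy}
Let $\Loc(T)$ be the tensor category of locally constant complexes of sheaves on $T(\C)$ with perfect stalks, and put $\Loc(S) = \lim \Loc(T)$. There is a tensor functor $-\otimes \OO: \Loc(S) \to \Perf(S^{an})$. Inverse images are $t$-exact, so $\Loc(S)$ has a $t$-structure. Its heart is the category of local systems on the homotopy type $|S| = \colim T(\C)$. This is connected, because $S$ is connected and $T(\C)$ has the same components as $T$.

The map $X_T(\C) \to T(\C)$ is a proper topological submersion whose fibres are manifolds. It is thus a fibre bundle, by Ehresmann's theorem in its topological form \cite[\S 6]{Sieb}. By proper base change the complexes $f_*\C$ define an algebra $K$ in $\Loc(S)$, with cohomology in degrees $[0,2n]$. Integration over the fibres gives a trace
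\[
\mathrm{tr}: K \to \cH^{2n}(K)[-2n] \to \C[-2n].
\]
By Poincar\'e duality on the fibres, the product followed by the trace is a form $q$ on $K$. The first Chern class of the polarization is a map $\C \to K[2]$, and multiplication by it is a map $\ell: K \to K[2]$. By the hard Lefschetz theorem $\ell^i$ induces an isomorphism $\cH^{n-i}(K) \to \cH^{n+i}(K)$.

Put $\cV = \bigoplus_i \cH^i(K)[-i]$, with the form $Q$ that $q$ induces on cohomology. The action of $\pi_1(|S|,s)$ on $V = \cV_s$ preserves $V_\Z$, $Q$ and $L$. It therefore defines a $\Ga$-torsor $\tau$ on $|S|$, and hence on $S^{an}$, with $(\cV, Q) = (V_\tau, Q)$. We call it the \emph{monodromy torsor}.

\begin{propn}\label{propn-split}
There is an isometry $\psi: (\cV,Q) \to (K,q)$ in $\Loc(S)$ which induces the identity on cohomology. Up to homotopy it is canonical and commutes with base change.
\end{propn}
\begin{proof}
The first two steps take place in the homotopy category.

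\emph{Step 1: a splitting.} Suppose that $M$ has cohomology in degrees $[n-m,n+m]$ and is given with maps $\lambda_i: M \to M[2i]$, $1 \leq i \leq m$, inducing isomorphisms $\cH^{n-i}(M) \to \cH^{n+i}(M)$. We split $M$ by induction on $m$, the case $m=0$ being trivial. Put $M_\pm = \cH^{n \pm m}(M)[-n \mp m]$, and let $a: M_- \to M$ and $e: M \to M_+$ be the truncation maps. Omitting shifts, $\theta = e\lambda_m a$ is invertible. Define
\[
b = \lambda_m a \theta^{-1}: M_+ \to M, \qquad r = \theta^{-1} e \lambda_m: M \to M_-.
\]
Then $ra = 1$, $eb = 1$ and $ea = 0$, so $(r,e) \circ (a,b)$ is an automorphism of $M_- \oplus M_+$. Hence $M \simeq M_- \oplus M_+ \oplus M'$, where $M'$ is the fibre of $(r,e)$. The components $M' \to M'[2i]$ of the $\lambda_i$ satisfy the hypothesis for $m-1$. Taking $M=K$ and $\lambda_i = \ell^i$, we obtain $\phi: \cV \to K$ inducing the identity on cohomology.

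\emph{Step 2: correcting the splitting.} A map $u$ between objects with forms has an adjoint $u^\dagger$. We have $(uv)^\dagger = v^\dagger u^\dagger$ and $u^{\dagger\dagger} = u$, and $u$ preserves the forms if and only if $u^\dagger u = 1$. Write $\phi^\dagger\phi = 1+N$. Then $N$ is self-adjoint and vanishes on cohomology. Its components $\cH^i(K)[-i] \to \cH^j(K)[-j]$ therefore vanish for $j=i$, and they vanish for $j>i$ for degree reasons. So $N$ is nilpotent, and the binomial series defines a self-adjoint map $\sigma = (1+N)^{-1/2}$ which is the identity on cohomology. For $\psi = \phi\sigma$ we get $\psi^\dagger\psi = \sigma(1+N)\sigma = 1$.

\emph{Step 3: the homotopy.} Since $\Sym^2\cV$ is a summand of $\cV \otimes \cV$, Step 2 shows that the map
\[
\Map(\cV,K) \to \Map(\Sym^2\cV, \C[-2n]), \qquad u \mapsto q \circ \Sym^2 u,
\]
sends $\psi$ into the component of $Q$. Thus $\psi$ lifts to the fibre over $Q$, which is the space of isometries. The lift is unique up to homotopy if the map is surjective on $\pi_1$ at $\psi$. There it sends $v: \cV \to K[-1]$ to $q(v \otimes \psi) + q(\psi \otimes v)$. By non-degeneracy any symmetric pairing $\beta: \cV \otimes \cV \to \C[-2n-1]$ equals $q(v \otimes \psi)$ for some $v$, and then $\beta$ is the image of $v/2$.

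Steps 1 and 2 involve no choices and are preserved by $t$-exact tensor functors. This gives compatibility with base change.
\end{proof}

\begin{rk}
In \cite[\S 3.6]{DH} the splitting is said to preserve the forms because it is the identity on cohomology. This alone is not enough. Take $S = \mathbb P^1$ and $X = \mathbb P^1 \times S$, polarized by $x+y$, where $x$ and $y$ are the hyperplane classes of the two factors. Then $\phi$ is given by the classes $1$ and $x+y$, and $q(x+y,x+y) = 2y \neq 0$ in $H^2(S,\C)$. Step 2 repairs this by the usual polar decomposition trick. One of the splittings in \cite{Del94} is also known to be self-dual, see \cite[Remark 2.6.1]{dC}.
\end{rk}

\section{The period map}\label{sect-map}

\subsection{The de Rham complex}
For a map $A \to B$ of sheaves of connective algebras, let $\dR(B/A)$ be Illusie's derived de Rham algebra modulo the $(n+1)$-st step of the Hodge filtration. On a cofibrant model it is $\Om^\bullet_{B/A}/\Om^{>n}_{B/A}$. It is a filtered $A$-algebra, functorial in the map $A \to B$, and it has the following standard properties \cite[Construction 4.1, Example 4.5]{Bhatt}.

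\begin{itemize}
\item[(R1)] For $p \leq n$ we have $\gr^p \dR(B/A) \simeq \Sym^p_B(\LL_{B/A}[-1])$, functorially.
\item[(R2)] If $A$ is discrete and $B = A/J$, with $J$ locally generated by a regular sequence, then $\dR(B/A)$ is $A/J^{n+1}$ with the $J$-adic filtration.
\end{itemize}

Fix a test scheme $T$ and put $Y = X_T$. As $\LL_{Y/T} = \Om^1_{Y/T}$ is a vector bundle of rank $n$, the algebra $\Om^\bullet_{Y/T} = \dR(\OO_Y/f^{-1}\OO_T)$ is the whole relative de Rham complex. Its differential is not $\OO_Y$-linear, so we cannot analytify it by applying $h^*$. We pass through closed immersions instead.

Let $Y_k$ be the $(k+1)$-fold fibre product of $Y$ over $T$ and let $\Delta: Y \to Y_k$ be the diagonal. The sheaves $R^k = \Delta^{-1}\OO_{Y_k^{an}}$ on $Y(\C)$ form a cosimplicial $f^{-1}\OO_{T^{an}}$-algebra, which maps to the constant one $R = \OO_{Y^{an}}$. Define
\[
\cA = \Tot \dR(R/R^\bullet).
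\]
This is a filtered $f^{-1}\OO_{T^{an}}$-algebra. Functoriality of $\dR$ gives a map of filtered algebras $\iota: h^{-1}\Om^\bullet_{Y/T} \to \cA$, linear over $\OO_T$. Both $\cA$ and $\iota$ are natural in $T$.

\begin{lemma}\label{lemma-graded}
The map $\iota$ induces equivalences $(\Om^p_{Y/T})^{an}[-p] \to \gr^p \cA$.
\end{lemma}
\begin{proof}
Consider the map $R^k \otimes_{\OO_{Y_k}} \OO_Y \to R$, where all sheaves are pulled back to $Y(\C)$. Both sides are flat over $\OO_Y$ by (A1). On $\pi_0$ it is an isomorphism, because a closed subscheme and its analytification have the same equations. So it is an equivalence, and base change gives $\LL_{R/R^\bullet} \simeq (\LL_{Y/Y_\bullet})^{an}$.

Let $G^k$ be the vector space with basis $\{0, \dots, k\}$ and let $I^k$ be the kernel of the sum map $G^k \to \C$. In the transitivity sequence
\[
\Delta^*\LL_{Y_\bullet/T} \to \LL_{Y/T} \to \LL_{Y/Y_\bullet}
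\]
the first map is $\Om^1_{Y/T} \otimes (G^\bullet \to \C)$. Hence $\LL_{R/R^\bullet}[-1] \simeq E \otimes I^\bullet$, where $E = (\Om^1_{Y/T})^{an}$. By (R1), for $p \leq n$ the map of the lemma is
\begin{equation}\label{eq-graded}
\Sym^p_R(E[-1]) \to \Tot \Sym^p_R(E \otimes I^\bullet),
\end{equation}
induced by the boundary map $\C[-1] \to I^\bullet$. For $p>n$ there is nothing to prove.

The normalized complex of $G^\bullet$ is $\C \xrightarrow{\sim} \C$, so $\C[-1] \simeq \Tot I^\bullet$. By the Eilenberg--Zilber theorem, $\C[-1]^{\otimes p} \simeq \Tot ((I^\bullet)^{\otimes p})$. The normalized complex of $(I^\bullet)^{\otimes p}$ is finite-dimensional, since $\dim (I^k)^{\otimes p} = k^p$ is a polynomial in $k$. This totalization therefore commutes with tensoring by $E^{\otimes p}$. Taking the $\Sigma_p$-invariant summand shows that \eqref{eq-graded} is an equivalence.
\end{proof}

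\begin{lemma}\label{lemma-classical}
If $T$ is underived, then $\cA$ is equivalent to the holomorphic de Rham complex $\Om^\bullet_{Y^{an}/T^{an}}$ as a filtered $f^{-1}\OO_{T^{an}}$-module, compatibly with the units.
\end{lemma}
\begin{proof}
By (R2), $\cA$ is the cochain complex of $R^\bullet/J^{n+1}$, where $J$ is the ideal of the diagonal. For a local section $g(y_0, \dots, y_k)$ of $R^k$ put
\[
\rho(g) = \Delta^*(d_1 \cdots d_k\, g) \in \Om^k_{Y^{an}/T^{an}},
\]
where $d_i$ is the relative exterior derivative in $y_i$. This is a chain map, as $\rho(\delta g)$ and $d\rho(g)$ both equal $\Delta^*(d_0d_1 \cdots d_k\, g)$. It kills $J^p$ for $p>k$ and it vanishes for $k>n$. So it defines a filtered map on $\cA$, which preserves the unit.

By Lemma \ref{lemma-graded}, $\gr^p\rho$ is, up to shift, a map between locally free $R$-modules of the same rank. It is $R$-linear by the Leibniz rule. It sends the cocycle $\prod_{i=1}^p (g_i(y_i) - g_i(y_{i-1}))$ to $dg_1 \wedge \dots \wedge dg_p$. Hence it is surjective, and so an isomorphism.
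\end{proof}

\subsection{The Hodge filtration}
The filtered algebra $F_T = f_*\Om^\bullet_{X_T/T}$ has graded pieces $f_*\Om^p_{X_T/T}[-p]$. By Section \ref{sect-dag} these are perfect and commute with base change. So the $F_T$ define a filtered algebra $F = f_*\Om^\bullet_{X/S}$ in $\Perf(S)$, with $F^p = 0$ for $p>n$.

\begin{propn}\label{propn-compare}
There is an equivalence of algebras $c: K \otimes \OO \to (F^0)^{an}$ in $\Perf(S^{an})$, which commutes with base change. Over an underived test scheme it identifies $F^{an}$ with the classical Hodge filtration of $K \otimes \OO$.
\end{propn}
\begin{proof}
The map $\iota$ and the unit $\C \to \cA^0$ give maps of $\OO_{T^{an}}$-algebras, natural in $T$,
\[
F_T^{an} \longrightarrow f_*\cA, \qquad f_*\C \otimes \OO_{T^{an}} \longrightarrow f_*\cA^0,
\]
where $\cA^0$ is the algebra underlying $\cA$. The first map is filtered. It is an equivalence on graded pieces by Lemmas \ref{lemma-gaga} and \ref{lemma-graded}, and hence an equivalence. The second map therefore defines a morphism $c$ of algebras in $\Perf(S^{an})$.

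The cone of $c$ is perfect, so by Nakayama's lemma it vanishes if its fibres at all points $t \in T(\C)$ do. The fibre of $c$ at $t$ is its value on the test scheme $t: \Spec\C \to S$. By Lemma \ref{lemma-classical} this is the map induced on cohomology by $\C \to \Om^\bullet_{X_t^{an}}$. It is an equivalence by the Poincar\'e lemma for the complex manifold $X_t^{an}$.

For any underived $T$, Lemma \ref{lemma-classical} identifies $(F^p_T)^{an} \to (F^0_T)^{an} \leftarrow K \otimes \OO$ with
\[
f_*\Om^{\geq p}_{Y^{an}/T^{an}} \to f_*\Om^\bullet_{Y^{an}/T^{an}} \leftarrow f_*\C \otimes \OO_{T^{an}}.
\]
This is the diagram which defines the classical Hodge filtration.
\end{proof}

\subsection{The global derived period map}

\begin{thm}\label{thm-main}
Let $f: X \to S$ be a polarized smooth projective morphism, where $S$ is a connected derived stack locally almost of finite presentation. There is a morphism of derived analytic stacks $\cP: S^{an} \to U/\Ga$, canonical up to homotopy, with the following properties.
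\begin{enumerate}
\item Its $\Ga$-torsor is the monodromy torsor, and its filtered complex is the analytification of $f_*\Om^\bullet_{X/S}$ with the Hodge filtration.
\item It commutes with base change along maps of pointed connected stacks $(S',s') \to (S,s)$.
\item Over every underived test scheme it induces the classical period maps on cohomology.
\end{enumerate}
\end{thm}
\begin{proof}
We supply the data of Proposition \ref{propn-maps}. Use $c$ to identify the algebras $(F^0)^{an}$ and $K \otimes \OO$, and give $(F^0)^{an}$ the form $q \otimes \OO$. The product of the filtered algebra $F^{an}$ is a filtered map $\Sym^2 F^{an} \to F^{an}$. It gives a commutative diagram
\[
\begin{CD}
(\Sym^2 F^{an})^{n+1} @>>> (F^{n+1})^{an} = 0 \\
@VVV @VVV \\
\Sym^2 (K \otimes \OO) @>>> K \otimes \OO @>{\mathrm{tr}}>> \OO[-2n].
\end{CD}
\]
The bottom row is $q \otimes \OO$, so the square is a null-homotopy of its restriction to $(\Sym^2F^{an})^{n+1}$. This makes $F^{an}$ an object of $\QFilt(\Perf(S^{an}))$. We take the monodromy torsor $\tau$ and the isometry $\psi \otimes \OO: V_\tau \otimes \OO \to K \otimes \OO$ of Proposition \ref{propn-split}.

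Let $T$ be underived and trivialize $\tau$ on an open set $W \subset T^{an}$. Recall that $\psi$ is the identity on cohomology. By Proposition \ref{propn-compare}, the maps $\cH^k((F^p)^{an}) \to V^k \otimes \OO_W$ are then the inclusions of the classical Hodge bundles in the flat trivialization. These define the classical period maps. In particular, at a $\C$-point $t$ we obtain the Hodge filtration of $X_t$, transported to $V$ by an isomorphism that respects the lattice, $Q$ and $L$. This is a Hodge point, by the Hodge decomposition and the Hodge--Riemann relations for $X_t$.

Proposition \ref{propn-maps} now gives $\cP$, and we have verified (1) and (3). Property (2) holds because $F$, $c$, $\mathrm{tr}$, $\tau$ and $\psi$ commute with base change.
\end{proof}

\begin{rk}
Nothing is lost by defining the form topologically. In Proposition \ref{propn-maps} the isometry determines the form on $F^0$, so every map to $U/\Ga$ carries the form transported from $V_\tau$. The coherent trace of \cite{DH} shows in addition that this form is algebraic, which the theorem does not require.
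\end{rk}

\begin{rk}
Over a local dg Artin algebra $B$, the map $\cP$ sends a deformation of $X_s$ to its Hodge-filtered de Rham cohomology, viewed as a filtration of $V \otimes B$. This is the recipe for the infinitesimal derived period map in \cite{DN}. The computation of its differential and the geometricity of $U$ are separate results, see \cite[\S\S 3.5, 4.6]{DH}. We have neither used nor reproved them.
\end{rk}

\end{document}
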